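\documentclass{siamltex}
\usepackage{amsmath,amssymb}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\bx}{{\bf x}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A superconvergent time-splitting Laguerre-Hermite pseudospectral method for Bose-Einstein condensates with rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Time-splitting Laguerre-Hermite pseudospectral methods of any order $p$ are studied for the 3-D Gross-Pitaevskii equation (GPE) with cylindrical symmetry. The data lie in the Sobolev space $\Sigma^s$ of the harmonic oscillator, where $s>1/2$ is any subcritical exponent. With $O(N)$ modes in each direction and a time step $\tau=O(1/N)$, we prove two results: (i) the $L^2$ error equals the projection error of the initial data, up to $O(\tau^p)$ and terms of higher order in $N$, so the method of Bao and Shen attains the best approximation rate $N^{-s/2}$; (ii) adding the linear evolution of the discarded initial modes improves this rate to $N^{-(s+1)/2}$ for $s>1$, to $N^{-1}\log N$ for finite-energy data, and to $N^{-(3s-1)/2}$ for $s<1$. The corrected method is explicit and conserves the exact mass. For $s>3/2$ the spatial rates hold without any relation between $\tau$ and $N$. Two examples show that the improved rates are sharp for $s\ne1$.
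\end{abstract}

\pagestyle{myheadings}
\markboth{Superconvergent Laguerre-Hermite method for BEC}{Superconvergent Laguerre-Hermite method for BEC}

\section{Introduction}\label{si}
\setcounter{equation}{0}

A dilute Bose-Einstein condensate (BEC) at very low temperature is modeled by the Gross-Pitaevskii equation (GPE), a cubic Schr\"odinger equation with a trapping potential. Many experiments use harmonic traps with cylindrical symmetry. For this setting Bao and Shen \cite{BS} combined a fourth-order splitting with collocation in the Laguerre-Hermite eigenfunctions of the trap. Their method is explicit and time reversible, conserves the discrete mass, and solves an effective 2-D problem without truncating the domain. They proved mass conservation and illustrated the accuracy numerically.

Error bounds were established later. Let $N$ be the number of modes in each direction, $\tau$ the time step, and $\Sigma^s$ the space of functions with $s$ derivatives and $s$ moments in $L^2$. Gauckler \cite{Ga} analyzed the Strang splitting with Hermite collocation; Thalhammer \cite{Th} treated splittings of high order; Shen and Wang \cite{SW} treated the Strang splitting with Laguerre-Hermite collocation; and Hofst\"atter et al.\ \cite{HKT} covered high order with rotation. Recently Banica et al.\ \cite{BMS} adapted Gauckler's argument to the untrapped equation. In 3-D their bound is $O(\tau+N^{2-k/2})$ for solutions in $\Sigma^{k+2}$, $k\ge7$. At low regularity, Carles \cite{Ca} proved the rate $\tau^{1/2}$ in the energy space for a Lie splitting with a spectral cutoff at $1/\tau$. That scheme involves no quadrature, and its cutoff does not conserve mass.

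To our knowledge, the available results for the collocation method have two limitations. (i) They require smooth solutions and do not cover the energy space $\Sigma^1$, where point values in 3-D are not even defined. (ii) Their spatial rates fall short of the best approximation rate $N^{-s/2}$ by a power of $N$, because they rely on interpolation error estimates. In this paper we remove both limitations and then go beyond the rate $N^{-s/2}$. Put
\begin{equation}\label{eps}
\ve(N)=\begin{cases}N^{-(3s-1)/2},&1/2<s<1,\\ N^{-1}\log N,&s=1,\\ N^{-(s+1)/2},&s>1.\end{cases}
\end{equation}
Let $\psi^n$ be the numerical solution of order $p$, and let $Q_N\psi_0$ be the part of the initial data outside the approximation space. For $\tau=O(1/N)$ we prove
\[
\big\|\psi(t_n)-\psi^n-e^{-it_nB}Q_N\psi_0\big\|_{L^2}\le C\big(\ve(N)+\tau^p\big),
\]
with one more logarithm if $s=2p-1$. Here $B$ is the harmonic oscillator. Thus the leading spatial error of the method is known explicitly and can be removed. The range $s>1/2$ is the whole range above the scaling-critical exponent.

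Several ideas come from earlier work. The smoothing of the nonlinear part of a solution by bilinear estimates goes back to Bourgain \cite{Bo}. For the isotropic oscillator such estimates are proved in \cite{BPT,PTV}, and without loss of derivatives in \cite{SZZ}. Stability through an $L^2_tL^\infty_x$ bound follows Burq et al.\ \cite{BGT}, and Strichartz estimates in discrete time were used in \cite{Ig,Ca}. Recovering high modes by the linear flow was proposed for wave equations by Cao et al.\ \cite{CLLY}; it is related to postprocessed Galerkin methods \cite{GNT}. For stationary problems of Gross-Pitaevskii type, Galerkin solutions are known to be superclose to best approximations \cite{HMW}. The new step here is to show that the product and bilinear estimates survive Gauss quadrature, uniformly in $N$ and for anisotropic traps. No interpolation error estimate is then needed.

Section \ref{sgpe} introduces the GPE and the function spaces. Section \ref{smethod} describes the method and states the error bounds. Section \ref{sest} contains the estimates on the Laguerre-Hermite grid, and Section \ref{serr} the error analysis. Two extensions are given in Section \ref{sext}, and examples proving sharpness in Section \ref{sex}. We conclude in Section \ref{sc}.

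\section{The Gross-Pitaevskii equation (GPE)}\label{sgpe}
\setcounter{equation}{0}

\subsection{Dimensionless GPE and its solutions}

Write $\bx=(x_1,x_2,x_3)$, $r^2=x_1^2+x_2^2$ and $z=x_3$. In the units of \cite{BS} the GPE reads
\begin{equation}\label{gpe}
i\p_t\psi=B\psi+\beta|\psi|^2\psi,\qquad \psi(0)=\psi_0,\qquad
B=-\tfrac12\nabla^2+\tfrac12(\gamma_r^2r^2+\gamma_z^2z^2),
\end{equation}
where $\beta\in\R$ and $\min\{\gamma_r,\gamma_z\}=1$. In particular $B\ge3/2$. A function is called \emph{symmetric} if it depends only on $(r,z)$.

Let $\|\cdot\|$ and $\|\cdot\|_\infty$ be the norms of $L^2(\R^3)$ and $L^\infty(\R^3)$. Let $\Sigma^\rho$ be the domain of $B^{\rho/2}$, with norm $\|u\|_\rho=\|B^{\rho/2}u\|$, and let $U(t)=e^{-itB}$. For an absolutely continuous path $V:I\to\Sigma^\rho$ put
\[
[V]_{\rho,I}=\sup_{t\in I}\|V(t)\|_\rho+\int_I\|V'(t)\|_\rho\,dt,\qquad [V]_\rho=[V]_{\rho,[0,T]}.
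\]
We assume that $\psi$ is a symmetric solution of (\ref{gpe}) on $[0,T]$ with
\begin{equation}\label{A}
\Psi(t):=U(-t)\psi(t),\qquad [\Psi]_s\le R_0,\qquad s>1/2.
\end{equation}
Every symmetric $\psi_0\in\Sigma^s$ gives such a solution for some $T>0$, and for all $T$ if $\beta\ge0$ and $s\ge1$; see Remark \ref{rlwp}.

\subsection{Spectral decomposition}

Let $\Pi_K$ be the spectral projection of $B$ on $[0,K]$, and let $E_K$ be its range. For $K=2,4,8,\ldots$ put $\Delta_K=\Pi_K-\Pi_{K/2}$. Sums over $K$ always run over these values, and $\sum_K\Delta_K=1$. Define
\[
\|u\|_*=\|u\|+\sum_K\|\Delta_Ku\|_\infty .
\]
Agmon's inequality gives
\begin{equation}\label{agmon}
\|u\|_\infty\le C\|u\|^{1/4}\|Bu\|^{3/4},\qquad\hbox{so}\quad \|u\|_\infty\le CK^{3/4}\|u\|\quad(u\in E_K).
\end{equation}
Summing over dyadic pieces, we find for $0\le\sigma<3/2<\rho$ and $K\ge1$ that
\begin{equation}\label{star}
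\|u\|_*\le C\|u\|_\rho,\qquad
\|u\|_*\le CK^{(3/2-\sigma)/2}\big(\|u\|_\sigma+K^{(\sigma-\rho)/2}\|u\|_\rho\big).
\end{equation}

Each of the six operators $D=x_j,\p_j$ is a combination of a raising and a lowering operator. Hence $D$ shifts the spectral support of a function by at most $\gamma=\max\{\gamma_r,\gamma_z\}$, and
\begin{equation}\label{ladder}
\|Du\|\le C\|u\|_1,\qquad DU(t)=U(t)D(t),
\end{equation}
where $D(t)$ is a combination of $x_j$ and $\p_j$ with bounded coefficients.

For a multilinear map $\mathcal T$, we call
\[
\mathcal T_{[K]}(u_1,\ldots,u_q)=\mathcal T(\Pi_Ku_1,\ldots,\Pi_Ku_q)-\mathcal T(\Pi_{K/2}u_1,\ldots,\Pi_{K/2}u_q)
\]
its $K$th \emph{block}. A block is a sum of $q$ terms. In each term one argument, the \emph{marked} one, is $\Delta_Ku_j$, and the others are $\Pi_Ku_i$ or $\Pi_{K/2}u_i$.

\section{Time-splitting Laguerre-Hermite pseudospectral method with a linear tail}\label{smethod}
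\setcounter{equation}{0}

\subsection{Laguerre-Hermite collocation}

Let $H_l$ and $\hat L_m$ be the Hermite and Laguerre polynomials. As in \cite{BS}, define
\[
h_l(z)=\frac{(\gamma_z/\pi)^{1/4}}{\sqrt{2^l\,l!}}\,e^{-\gamma_zz^2/2}H_l(\sqrt{\gamma_z}\,z),\qquad
L_m(r)=\sqrt{\frac{\gamma_r}{\pi}}\,e^{-\gamma_rr^2/2}\hat L_m(\gamma_rr^2).
\]
The products $L_mh_l$ are an orthonormal basis of the symmetric functions, and they are eigenfunctions of $B$ with eigenvalues $\gamma_r(2m+1)+\gamma_z(l+\frac12)$. Fix $\kappa\ge1$, let $\kappa^{-1}\le M/N\le\kappa$, and put
\[
X_N={\rm span}\{L_mh_l:\ 0\le m\le M,\ 0\le l\le N\}.
\]
Let $P_N$ be the orthogonal projection onto $X_N$, and let $Q_N=1-P_N$.

Let $(\hat z_k,\hat\omega_k^z)_{k=0}^N$ be the Hermite-Gauss rule and $(\hat r_j,\hat\omega_j^r)_{j=0}^M$ the Laguerre-Gauss-Radau rule. They are exact up to degrees $2N+1$ and $2M$. The scaled nodes and weights are
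\[
z_k=\frac{\hat z_k}{\sqrt{\gamma_z}},\quad \omega_k^z=\frac{\hat\omega_k^ze^{\hat z_k^2}}{\sqrt{\gamma_z}},\qquad
r_j=\sqrt{\frac{\hat r_j}{\gamma_r}},\quad \omega_j^r=\frac{\pi\hat\omega_j^re^{\hat r_j}}{\gamma_r}.
\]
We regard the quadrature as a measure $\mu$ on $\R^3$, which spreads the mass $\omega_j^r\omega_k^z$ uniformly over the circle $\{r=r_j,\ z=z_k\}$. Let $\|\cdot\|_\mu$ be the norm of $L^2(\mu)$ and $I_N$ the interpolation operator onto $X_N$. For symmetric $g$,
\begin{equation}\label{pars}
\|I_Ng\|=\|g\|_\mu,\qquad (I_Ng,w)=\int g\bar w\,d\mu\quad(w\in X_N).
\end{equation}

With $c_0=\min\{1,2/\kappa\}$ and a constant $C_0\ge1$, we have
\begin{equation}\label{incl}
\{g\in E_{c_0N}:\ g\hbox{ symmetric}\}\subset X_N\subset E_{C_0N},\qquad \|g\|_\mu=\|g\|\quad(g\in E_{c_0N}).
\end{equation}
The last identity does not need symmetry. Indeed, for $g\in E_{c_0N}$ the angular mean of $|g|^2e^{\gamma_rr^2+\gamma_zz^2}$ is a polynomial of degree at most $2M$ in $r^2$ and at most $2N$ in $z$.

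\subsection{The scheme and its linear tail}

On $X_N$ the flow of $iv'=\beta I_N(|v|^2v)$ is $\mathcal N_tv=I_N(e^{-it\beta|v|^2}v)$. Take real splitting coefficients $a_j,b_j$ of order $p\ge1$. This means that the local error is $O(\tau^{p+1})$ for every pair of smooth vector fields in finite dimension; in particular $\sum a_j=1$. With $t_n=n\tau$, the scheme is
\begin{equation}\label{scheme}
\psi^{n+1}=U(a_{J+1}\tau)\,\mathcal N_{b_J\tau}\,U(a_J\tau)\cdots\mathcal N_{b_1\tau}\,U(a_1\tau)\,\psi^n,\qquad \psi^0=P_N\psi_0 .
\end{equation}
The time stepping of \cite{BS} is the case $J=p=4$ with Yoshida's coefficients \cite{Yo}. At an output time we add the linear tail:
\begin{equation}\label{tail}
\widetilde\psi^n=\psi^n+U(t_n)Q_N\psi_0 .
\end{equation}
Each factor in (\ref{scheme}) preserves the $L^2$ norm by (\ref{pars}), and the two terms in (\ref{tail}) are orthogonal. Hence $\|\widetilde\psi^n\|=\|\psi_0\|$ for all $n$. The tail evolves by an exact linear flow, so time reversibility, when (\ref{scheme}) has it, is also retained. The accuracy is described by our main result.

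\begin{theorem}\label{main}
Assume (\ref{A}), and let $\ve$ be given by (\ref{eps}). There are $C,N_0,\tau_0>0$, depending only on $s,T,R_0,\beta,\gamma_r,\gamma_z,\kappa$ and the splitting coefficients, such that the following holds for $N\ge N_0$, $\tau\le\tau_0$ and $t_n\le T$.

{\rm (i)} If $\tau N\le\kappa$ and $s\ne2p-1$, then
\begin{equation}\label{m1}
\|\psi(t_n)-\widetilde\psi^n\|\le C\big(\ve(N)+\tau^p\big).
\end{equation}
For $s=2p-1$ the right side is multiplied by $\log N$.

{\rm (ii)} If $s>3/2$, then with no relation between $\tau$ and $N$,
\begin{equation}\label{m2}
\|\psi(t_n)-\widetilde\psi^n\|\le C\big(N^{-(s+1)/2}+\tau^{\min\{p,s/2\}}\big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $\mathcal R$ be the bound given by Theorem \ref{main}. The uncorrected scheme satisfies
\[
\|\psi^n-P_N\psi(t_n)\|\le\mathcal R,\qquad
\Big|\,\|\psi(t_n)-\psi^n\|-\|Q_N\psi_0\|\,\Big|\le\mathcal R .
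\]
In particular, its error is $O(N^{-s/2}+\tau^p)$ in case {\rm (i)} and $O(N^{-s/2}+\tau^{\min\{p,s/2\}})$ in case {\rm (ii)}.
\end{corollary}
\begin{proof}
Apply $P_N$ to $\psi(t_n)-\widetilde\psi^n$ for the first bound, and the triangle inequality for the second. Then use $\|Q_N\psi_0\|\le(c_0N)^{-s/2}\|\psi_0\|_s$. In case (i) the terms $\ve(N)\log N$ and, for $s=2p-1$, $\tau^p\log N$ are $O(N^{-s/2})$.
\end{proof}

\begin{remark}
The tail does not enter the time loop, which still needs $O(N^2)$ memory and $O(N^3)$ operations per step. Since $\ve(N)\ge N^{-s}$, the tail may be truncated at $O(N^2)$ modes per direction. If the coefficients of $\psi_0$ are known, updating their phases then takes at most $O(N^4)$ operations per output time. This is the cost of the time loop when $\tau\sim1/N$.
\end{remark}

\section{Estimates on the Laguerre-Hermite grid}\label{sest}
\setcounter{equation}{0}

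From now on $N$ is large, and the constants $c,C>0$ do not depend on $N$, $\tau$ or the frequencies.

\subsection{The quadrature measure}

\begin{lemma}\label{lgrid}
We have $\mu(\R^3)\le CN^{3/2}$. Moreover, there is $\delta>0$ such that, for $\Omega=\{|\bx|\le\delta\sqrt N\}$ and $g\in H^2(\R^3)$,
\begin{equation}\label{samp}
\int_\Omega|g|^2\,d\mu\le C\sum_{|\alpha|\le2}N^{-|\alpha|}\|\p^\alpha g\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
The error of each rule is a positive multiple of a derivative of the integrand at an intermediate point. The derivative has order $2N+2$ for the Gauss rule and $2M+1$ for the Radau rule. Hence the rules do not overestimate the integrals of $z^{2k}$ and $r^k$, respectively. Summing power series with $\theta=1-1/N$ gives
\[
\sum_k\hat\omega_k^ze^{\theta\hat z_k^2}\le\sqrt{\pi N},\qquad \sum_j\hat\omega_j^re^{\theta\hat r_j}\le N .
\]
Since $\hat z_k^2\le CN$ and $\hat r_j\le CN$ \cite[Chapter 6]{Sz}, the first claim follows.

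Let $\lambda=\delta\sqrt N\ge1$ and $\bx_0\in\Omega$. Put $f(\bx)=\chi(\lambda(\bx-\bx_0))$, where $\chi\in C_c^\infty$ is fixed and equals one on the unit ball. Then $\|f\|=C\lambda^{-3/2}$ and $\|Bf\|\le C\lambda^{1/2}$. By (\ref{agmon}),
\[
\|(1-\Pi_{c_0N})f\|_\infty\le CN^{-1/4}\|Bf\|\le C\delta^{1/2}\le\tfrac12
\]
for a small fixed $\delta\le1/2$. Therefore (\ref{incl}) gives
\[
\mu\{|\bx-\bx_0|\le1/\lambda\}\le4\|\Pi_{c_0N}f\|_\mu^2\le4\|f\|^2\le CN^{-3/2}.
\]
So every cube of side $N^{-1/2}$ that meets $\Omega$ has measure at most $CN^{-3/2}$. Apply the scaled embedding $H^2\subset L^\infty$ on each such cube of a lattice, and sum.
\end{proof}

\subsection{The cubic term}

Let $F(u_1,u_2,u_3)=u_1\bar u_2u_3$ and $F_N=I_NF$. The pair $(\cF,\nu)$ stands either for $(F,d\bx)$ or for $(F_N,\mu)$. In the second case all arguments lie in $X_N$. By (\ref{pars}), in both cases
\begin{equation}\label{basic}
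\|\cF(u_1,u_2,u_3)\|\le\|u_j\|\prod_{i\ne j}\|u_i\|_\infty,\qquad j=1,2,3 .
\end{equation}

\begin{lemma}\label{lprod}
There is a power of two $A\ge2/c_0$ such that, for $K\ge1$ and $u_j\in E_K$,
\begin{align}
\|(1-\Pi_L)\cF(u_1,u_2,u_3)\|&\le Ce^{-cL}\textstyle\prod_j\|u_j\|&&\hbox{if }L\ge AK,\label{loc}\\
\|(F_N-F)(u_1,u_2,u_3)\|&\le Ce^{-cN}\textstyle\prod_j\|u_j\|&&\hbox{if }N\ge AK,\ u_j\in X_N.\label{alias}
\end{align}
Moreover, for every $\rho>0$ and without frequency restriction,
\begin{equation}\label{tame}
\|\cF(u_1,u_2,u_3)\|_\rho\le C\sum_j\|u_j\|_\rho\prod_{i\ne j}\|u_i\|_* .
\end{equation}
\end{lemma}
\begin{proof}
Let $u_j\in E_K$ have norm one, and put $g=u_1\bar u_2u_3$. By the Leibniz rule, $B^kg$ is a sum of at most $C^k$ products in which $2k$ operators $x_j,\p_j$ are distributed over the three factors. All intermediate functions lie in $E_{K+2k\gamma}$. Thus (\ref{agmon}) and (\ref{ladder}) give
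\[
\|B^kg\|\le C_1^k(K+k)^{k+3/2},\qquad k\ge1 .
\]
Choose $\eta=1/(6C_1)$, $L\ge K/\eta$ and $k=\lceil\eta L\rceil$. Then $K+k\le3\eta L$, and
\begin{equation}\label{loc0}
\|B(1-\Pi_L)g\|\le L^{1-k}\|B^kg\|\le CL^{5/2}2^{-k}\le Ce^{-cL}.
\end{equation}
This proves (\ref{loc}) for $F$.

Suppose $u_j\in X_N$ and $K\le\eta c_0N$. By (\ref{incl}), $I_Ng-g=(I_N-1)(1-\Pi_{c_0N})g$. By (\ref{pars}), Lemma \ref{lgrid}, (\ref{agmon}) and (\ref{loc0}), its norm is at most $CN^{3/4}e^{-cN}$. Taking $A\ge C_0/(\eta c_0)$ proves (\ref{alias}). For $F_N$, the left side of (\ref{loc}) vanishes if $L\ge C_0N$. Otherwise $K\le L/A\le\eta c_0N$, so $F_N$ differs from $F$ by $O(e^{-cN})$, and (\ref{loc}) follows.

For (\ref{tame}) we use Meyer's telescoping argument \cite{Me}. Put
\[
m_K=\sum_j\|\Delta_Ku_j\|\prod_{i\ne j}\|u_i\|_* .
\]
By (\ref{basic}), $\|\cF_{[K]}\|\le m_K$. By (\ref{loc}), $\|\Delta_L\cF_{[K]}\|\le Ce^{-cL}m_K$ for $L\ge2AK$. Hence
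\[
L^{\rho/2}\|\Delta_L\cF\|\le\sum_{K>L/(2A)}(L/K)^{\rho/2}K^{\rho/2}m_K+CL^{\rho/2}e^{-cL}\sum_Km_K .
\]
Take the $\ell^2$ norm in $L$ and apply Young's inequality.
\end{proof}

\subsection{Strichartz and bilinear estimates}

A measurable map $\phi:[0,T]\to\R$ is called \emph{$\Lambda$-admissible}, for $\Lambda\ge1$, if $|\phi(t)-t|\le C/\Lambda$. The constants below may depend on this $C$. The map $\phi(t)=t$ is admissible for every $\Lambda$.

\begin{lemma}\label{lbil}
Let $\phi$ be $\Lambda$-admissible, $1\le K\le\Lambda$ and $L\ge1$. Let $f\in E_K$ and $g\in E_\Lambda$ with $\Pi_Lg=0$. Put $u=U(\phi(t))f$ and $w=U(\phi(t))g$. Then
\begin{align}
\int_0^T\|u\|_\infty^2\,dt&\le CK^{1/2}\|f\|^2,\label{str}\\
\int_0^T\!\!\int|uw|^2\,d\nu\,dt&\le CKL^{-1/2}\|f\|^2\|g\|^2.\label{bil}
\end{align}
For $\nu=\mu$ it is assumed that $f,g\in X_N$.
\end{lemma}
\begin{proof}
The preimage under $\phi$ of an interval of length $1/\Lambda$ has measure at most $C/\Lambda$. Sobolev's inequality on such intervals gives, for any $C^1$ function $G$ with values in a Banach space,
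\[
\int_0^T\|G(\phi(t))\|^2\,dt\le C\int_{-C}^{T+C}\big(\|G\|^2+\Lambda^{-2}\|G'\|^2\big)\,dt .
\]
A time derivative replaces $f$ or $g$ by $-iBf$ or $-iBg$. This preserves the hypotheses and costs at most a factor $\Lambda$. So we may take $\phi(t)=t$ on a fixed bounded interval $I$.

Mehler's formula gives $\|U(t)\|_{L^1\to L^\infty}\le C|t|^{-3/2}$ for $|t|\le1/\gamma$. The endpoint theorem of Keel and Tao \cite{KT} therefore yields $\|U(t)f\|_{L^2(I;L^6)}\le C\|f\|$. Together with $\|u\|_\infty^2\le C\|u\|_{L^6}\|\nabla u\|_{L^6}$ and (\ref{ladder}), this proves (\ref{str}). We prove (\ref{bil}) in three steps.

\emph{Step 1: one dimension.} In this step the trap frequency is one, and $u,w$ are the 1-D linear evolutions of $f,g$. Let $f$ be a combination of $h_0,\ldots,h_k$, and $g$ a finite combination of the $h_n$ with $n\ge\ell\ge\max\{4k,1\}$. We claim that
\begin{equation}\label{b1}
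\int_0^{2\pi}\!\!\int_\R|uw|^2\,dx\,dt\le C\ell^{-1/2}\|f\|^2\|g\|^2 .
\end{equation}
Put $\xi=(x+y)/\sqrt2$ and $\eta=(x-y)/\sqrt2$, and expand
\[
\Gamma:=f(x)g(y)=\sum_n\Gamma_n(\xi)h_n(\eta).
\]
The 2-D oscillator is invariant under rotations, and $uw$ is the evolution of $\Gamma$ restricted to $\eta=0$. By Parseval's identity in $t$, the left side of (\ref{b1}) equals
\begin{equation}\label{b2}
\sqrt2\,\pi\sum_nh_n(0)^2\|\Gamma_n\|^2\le C\sum_n(n+1)^{-1/2}\|\Gamma_n\|^2 .
\end{equation}

Let $a$ be the lowering operator, $ah_n=\sqrt n\,h_{n-1}$, with right inverse $Rh_n=(n+1)^{-1/2}h_{n+1}$. Subscripts indicate the variable, so $a_\eta=(a_x-a_y)/\sqrt2$. Define
\[
\Theta=-\sqrt2\sum_{j=0}^ka_x^jR_y^{j+1}\Gamma .
\]
Since $a_x^{k+1}\Gamma=0$, the sum telescopes under $a_x-a_y$ and gives $a_\eta\Theta=\Gamma$. Also
\[
\|\Theta\|\le\sqrt2\sum_{j=0}^kk^{j/2}\ell^{-(j+1)/2}\|\Gamma\|\le2\sqrt2\,\ell^{-1/2}\|\Gamma\| .
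\]
In the expansion of $\Theta$ we have $\Gamma_n=\sqrt{n+1}\,\Theta_{n+1}$. Hence $\sum_n(n+1)^{-1}\|\Gamma_n\|^2\le8\|\Gamma\|^2/\ell$, and the Cauchy-Schwarz inequality in (\ref{b2}) gives (\ref{b1}). By scaling and periodicity, (\ref{b1}) holds on $I$ for the frequencies $\gamma_r$ and $\gamma_z$.

\emph{Step 2: Lebesgue measure in 3-D.} If $L\le A_1K$, with $A_1$ a large fixed constant, (\ref{bil}) follows from (\ref{str}). Otherwise write $B=B_1+B_2+B_3$ as a sum of 1-D oscillators. Split $g$ into three orthogonal parts such that $B_j>L/3$ on the $j$th part. It suffices to treat the first part. With $x'=(x_2,x_3)$, Agmon's inequality in 2-D gives
\[
\sup_{x'}|u(t,x_1,x')|^2\le CK\int|u(t,x_1,x')|^2\,dx' .
\]
Expand $f$ and $g$ in the eigenbasis of $B_2+B_3$, with coefficients $f_\alpha(x_1)$ and $g_{\alpha'}(x_1)$. Then
\[
\int|uw|^2\,d\bx\le CK\sum_{\alpha,\alpha'}\int|e^{-itB_1}f_\alpha|^2\,|e^{-itB_1}g_{\alpha'}|^2\,dx_1 .
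\]
For large $A_1$, Step 1 applies to each term with $\ell\ge cL$. This proves (\ref{bil}) for $\nu=d\bx$.

\emph{Step 3: the grid.} We may assume $K,L\le C_0N$. Outside $\Omega$ we use $\|w\|_\mu=\|g\|$, together with (\ref{str}) and (\ref{ladder}) for $x_ju$:
\[
\int_I\int_{\Omega^c}|uw|^2\,d\mu\,dt\le\frac{\|g\|^2}{\delta^2N}\int_I\big\||\bx|u\big\|_\infty^2\,dt
\le\frac{CK^{3/2}}{N}\|f\|^2\|g\|^2 .
\]
Here $K^{3/2}/N\le CKL^{-1/2}$. Inside $\Omega$ we apply (\ref{samp}) to $uw$. By (\ref{ladder}), $\p^\alpha(uw)$ is a combination, with bounded coefficients, of products of two linear solutions. For $|\alpha|\le2$ their data lie in $E_{K+2\gamma}$ and in the kernel of $\Pi_{\max\{1,L-2\gamma\}}$, respectively. The product of the norms of these data is at most $CN^{|\alpha|/2}\|f\|\|g\|$. Step 2 now completes the proof.
\end{proof}

To pass from constant data to paths, let $\vartheta:I\to I=[t_*,t^*]$ be measurable and write
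\begin{equation}\label{transfer}
V(\vartheta(t))=V(t_*)+\int_I{\bf 1}_{\{t'<\vartheta(t)\}}V'(t')\,dt' .
\end{equation}

\begin{lemma}\label{lpath}
Let $\sigma>1/2$ and $I\subset[0,T]$. There is $\alpha>0$ such that
\begin{equation}\label{path}
\int_I\|U(\phi(t))V(\vartheta(t))\|_*^2\,dt\le C|I|^\alpha[V]_{\sigma,I}^2
\end{equation}
in each of the following cases: $\phi(t)=t$; or $\phi$ is $\Lambda$-admissible and $V$ takes values in $E_\Lambda$; or $\sigma>3/2$.
\end{lemma}
\begin{proof}
The last case follows from (\ref{star}). In the others, (\ref{transfer}) and Minkowski's inequality reduce the claim to a constant path $f$. For $0<\alpha<\min\{1,\sigma-1/2\}$, (\ref{str}) and (\ref{agmon}) give
\[
\int_I\|U(\phi)\Delta_Kf\|_\infty^2\,dt\le C\min\{K^{1/2},|I|K^{3/2}\}\|\Delta_Kf\|^2\le C|I|^\alpha K^{1/2+\alpha-\sigma}\|f\|_\sigma^2 .
\]
Take square roots and sum over $K$.
\end{proof}

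We now put
\[
\cF^h(f_1,f_2,f_3)=U(-h)\cF(U(h)f_1,U(h)f_2,U(h)f_3),\qquad \cF^h(f)=\cF^h(f,f,f).
\]

\begin{remark}\label{rlwp}
For $\sigma>1/2$ and $\rho>0$, (\ref{tame}) and (\ref{path}) give
\[
\int_I\|F^t(V_1,V_2,V_3)\|_\rho\,dt\le C|I|^\alpha\sum_j[V_j]_{\rho,I}\prod_{i\ne j}[V_i]_{\sigma,I}.
\]
The contraction principle then yields a unique local solution in the class (\ref{A}). Its existence time depends only on $\|\psi_0\|_\sigma$, for any $\sigma\in(1/2,s]$. If $\beta\ge0$ and $s\ge1$, conservation of energy makes the solution global.
\end{remark}

\subsection{Smoothing of the cubic term}

\begin{lemma}\label{lsm}
Let $\phi$ be $K$-admissible, let $\Xi\subset[0,T]$ and $\vartheta:[0,T]\to[0,T]$ be measurable, and fix $k\ge0$. Then
\begin{equation}\label{sm}
\left\|\int_\Xi\big(\p_h^k\cF^h_{[K]}\big)\big|_{h=\phi(t)}\big(V_1(\vartheta(t)),V_2(\vartheta(t)),V_3(\vartheta(t))\big)\,dt\right\|
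\le CK^k\ve(K)\prod_j[V_j]_s .
\end{equation}
\end{lemma}
\begin{proof}
Insert (\ref{transfer}) in each argument. The indicator functions only shrink $\Xi$, so it suffices to treat constant paths $f_j$ with $\|f_j\|_s\le1$. We have
\begin{equation}\label{dh}
\p_h\cF^h=i\big(B\cF^h(f_1,f_2,f_3)-\cF^h(Bf_1,f_2,f_3)+\cF^h(f_1,Bf_2,f_3)-\cF^h(f_1,f_2,Bf_3)\big).
\end{equation}
In a block, a factor $B$ on an argument costs at most $K$. A factor $B$ on the part of the output in $E_{AK}$ costs at most $AK$. The rest of the output contributes $O(e^{-cK})$ by (\ref{loc}). So we may assume $k=0$ and test against a unit vector $g\in E_{AK}$, with $g\in X_N$ if $\cF=F_N$. We must bound
\[
\int_\Xi\int u_1\bar u_2u_3\bar w\,d\nu\,dt,\qquad u_j=U(\phi(t))f_j,\quad w=U(\phi(t))g,
\]
where $f_j\in E_K$ and one $f_j$ is marked.

Call the marked factor $u^\sharp$ and the other two $u'$ and $u''$. Split $u'$, $u''$ and $w$ into low parts in $E_{K/(2A)}$ and high parts orthogonal to that space. If all three are low, the spatial integral is, up to conjugation, the inner product of $u^\sharp$ with $\cF$ applied to the three low parts. Since $\Pi_{K/2}u^\sharp=0$, it is $O(e^{-cK})$ by (\ref{loc}). Every other term contains either $w_{\rm hi}$, or $w_{\rm lo}$ and a high part, say $u''_{\rm hi}$.

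Put $d_K^2=\sum_{K_1\le K}K_1^{1-s}$. Then $\sum_{K_1\le K}K_1^{1/2}\|\Delta_{K_1}f_j\|\le Cd_K$ and $K^{(1-s)/2}\le d_K$. In the norm of $L^2(d\nu\,dt)$, (\ref{bil}) gives
\begin{gather*}
\|u'u^\sharp\|\le Cd_KK^{-1/4-s/2},\qquad \|u''w_{\rm hi}\|\le Cd_KK^{-1/4},\\
\|w_{\rm lo}u''_{\rm hi}\|\le CK^{1/4-s/2}\le Cd_KK^{-1/4}.
\end{gather*}
The same bounds hold with $u'$ or $u''$ replaced by its low or high part. By the Cauchy-Schwarz inequality each term is at most $Cd_K^2K^{-(s+1)/2}\le C\ve(K)$.
\end{proof}

\section{Error analysis}\label{serr}
\setcounter{equation}{0}

\subsection{A priori bounds}

The exact solution, its collocation approximation and the scheme all fit the equation
\begin{equation}\label{ode}
V'(t)=-i\beta\,b(t)\,\cF^{\phi(t)}(V(t)).
\end{equation}
The path $\Psi$ solves it with $\cF=F$, $b=1$ and $\phi(t)=t$. Let $Z$ be the solution with $\cF=F_N$, $b=1$, $\phi(t)=t$ and $Z(0)=P_N\psi_0$. Let $Y$ be the solution with $\cF=F_N$, $Y(0)=\psi^0$ and
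\begin{equation}\label{clock}
b(t)=Jb_j,\quad \phi(t)=t_n+(a_1+\cdots+a_j)\tau\qquad\hbox{for}\quad\frac{j-1}{J}\le\frac{t-t_n}{\tau}<\frac jJ .
\end{equation}
Then $\psi^n=U(t_n)Y(t_n)$. The paths $Z$ and $Y$ exist for all times because their $L^2$ norms are constant. If $\tau N\le\kappa$, the map (\ref{clock}) is $C_0N$-admissible. When dealing with $Y$ we decrease $T$ to a multiple of $\tau$.

\begin{lemma}\label{lcont}
Let $V$ be $Z$ or $Y$. Put $s_0=1/2$ for $Z$, and for $Y$ in case {\rm (i)} of Theorem \ref{main}; put $s_0=3/2$ for $Y$ in case {\rm (ii)}. Let $s_0<\rho\le s$ and $\|V(0)\|_\rho\le R_1$. Suppose that for every $R$,
\[
[V]_{\rho,[0,t]}\le R\quad\Longrightarrow\quad\|V(t)-P_N\Psi(t)\|\le\eta_R,
\]
where $\eta_R\to0$ as $N\to\infty$ and $\tau\to0$. For $Y$ this is required only at the times $t_n$. Then $[V]_\rho\le C$ for large $N$ and small $\tau$.
\end{lemma}
\begin{proof}
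Fix $\sigma\in(s_0,\rho)$. For $I=[t_*,t]$ and $\varrho\in\{\sigma,\rho\}$, (\ref{tame}) and (\ref{path}) give
\[
[V]_{\varrho,I}\le\|V(t_*)\|_\varrho+C|I|^\alpha[V]_{\sigma,I}^2[V]_{\varrho,I}.
\]
Use first $\varrho=\sigma$ and continuity in $t$, and then $\varrho=\rho$. We obtain $T_0>0$, independent of $N$ and $\tau$, such that
\[
\|V(t_*)\|_\sigma\le R_0+1,\quad |I|\le T_0\quad\Longrightarrow\quad[V]_{\rho,I}\le2\|V(t_*)\|_\rho .
\]
Divide $[0,T]$ into at most $n_0=1+2T/T_0$ intervals of length at most $T_0$; for $Y$ choose their endpoints among the $t_n$. Put $R=2^{n_0+1}R_1$. If $\|V\|_\sigma\le R_0+1$ at the left endpoints of the first $j$ intervals, then $[V]_{\rho,[0,t]}\le R$ up to the next endpoint $t$. By interpolation,
\[
\|V(t)-P_N\Psi(t)\|_\sigma\le\eta_R^{1-\sigma/\rho}(R+R_0)^{\sigma/\rho}\le1
\]
for large $N$ and small $\tau$. Hence $\|V(t)\|_\sigma\le R_0+1$. The same argument at $t=0$ starts the induction.
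\end{proof}

\subsection{Spatial error}

\begin{lemma}\label{lspace}
For large $N$ we have $[Z]_s\le C$ and
\[
\sup_{0\le t\le T}\|\Psi(t)-Z(t)-Q_N\psi_0\|\le C\ve(N).
\]
\end{lemma}
\begin{proof}
Consider the defect
\[
\mathcal D(t)=\int_0^t\big(F^{t'}(\Psi)-F_N^{t'}(P_N\Psi)\big)\,dt' .
\]
Expand both terms into blocks. The series converge in $L^1(0,T;L^2)$ by (\ref{basic}) and (\ref{path}). Let $K_0$ be the largest power of two with $AK_0\le N$. Since $\Pi_{K_0}P_N\Psi=\Pi_{K_0}\Psi$, the blocks with $K\le K_0$ add up to $F^{t'}(\Pi_{K_0}\Psi)-F_N^{t'}(\Pi_{K_0}\Psi)$. This is $O(e^{-cN})$ by (\ref{alias}). Lemma \ref{lsm} bounds the other blocks of each term separately. Thus
\[
\|\mathcal D(t)\|\le Ce^{-cN}+C\sum_{K>K_0}\ve(K)\le C\ve(N).
\]

The error $e=\Psi-Z-Q_N\psi_0$ satisfies $P_Ne=P_N\Psi-Z$ and
\[
e(t)=-i\beta\mathcal D(t)-i\beta\int_0^t\big(F_N^{t'}(P_N\Psi)-F_N^{t'}(Z)\big)\,dt' .
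\]
By (\ref{basic}),
\[
\|e(t)\|\le C\ve(N)+C\int_0^t\big(\|U(t')P_N\Psi\|_\infty^2+\|U(t')Z\|_\infty^2\big)\|e\|\,dt' .
\]
As long as $[Z]_{s,[0,t]}\le R$, (\ref{path}) and Gronwall's inequality give $\|e(t)\|\le C_R\,\ve(N)$. Lemma \ref{lcont} with $\rho=s$ completes the proof.
\end{proof}

\subsection{Temporal error}

Let $\widehat Y$ solve (\ref{ode}), (\ref{clock}) on each $[t_n,t_{n+1})$ with $\widehat Y(t_n)=Z(t_n)$. The local errors are $\delta_n=\widehat Y(t_{n+1}^-)-Z(t_{n+1})$. Put $\sigma=\min\{s,1\}$. By (\ref{tame}) and (\ref{star}),
\begin{equation}\label{tri}
\|F_N(f_1,f_2,f_3)\|_\sigma\le CN^{3/2-\sigma}\prod_j\|f_j\|_\sigma .
\end{equation}
In case (i) we have $\tau N^{3/2-\sigma}\le C\tau^{\sigma-1/2}$. In case (ii) we use instead the bound $\|F_N(f_1,f_2,f_3)\|_s\le C\prod_j\|f_j\|_s$.

\begin{lemma}\label{ltime}
For $t_{n_1}\le T$, the norm of $\sum_{n<n_1}\delta_n$ is bounded by the right side of the corresponding estimate in Theorem \ref{main}.
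\end{lemma}
\begin{proof}
\emph{Step 1: expansion.} For $f\in X_N$ and real $\epsilon,h$, consider
\[
y'(\theta)=-i\beta\epsilon\,b(\theta)F_N^{c(\theta)h}(y(\theta)),\qquad y(0)=f,\quad 0\le\theta\le1 .
\]
We make two choices of the coefficients. The first is $b=Jb_j$, $c=a_1+\cdots+a_j$ on $[(j-1)/J,j/J)$. The second is $b=1$, $c(\theta)=\theta$. Picard iteration expresses the difference of the two values $y(1)$ as $\sum_{m\ge1}\epsilon^mD_m(h;f)$.

Each $D_m$ is a finite sum of integrals over $[0,1]^m$, with bounded weights, of compositions of $m$ trilinear maps $F_N^{c_ih}$ with $|c_i|\le C$. We view such a composition as a tree with $m$ nodes and $2m+1$ leaves, all leaves being $f$. With $\zeta_n=U(t_n)Z(t_n)$,
\[
\delta_n=U(-t_n)\sum_{m\ge1}\tau^mD_m(\tau;\zeta_n).
\]
Apply the order condition to the finite-dimensional equation $iv'=hBv+\epsilon\beta F_N(v,v,v)$. It gives $\sum_m(\epsilon\tau)^mD_m(h\tau;f)=O(\tau^{p+1})$ for all real $\epsilon,h$. Therefore
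\begin{equation}\label{order}
\p_h^kD_m(0;f)=0\qquad\hbox{for }m+k\le p .
\end{equation}

By (\ref{tri}), or its substitute in case (ii), the Picard series is majorized by that of a scalar equation $x'=C\tau^{\sigma-1/2}x^3$. Hence $\tau^m\|D_m(\tau;\zeta_n)\|\le C(C\tau^{\sigma-1/2})^m$. Fix $m_0$ with $m_0(\sigma-1/2)\ge p+1$. For small $\tau$ the terms with $m>m_0$ contribute $O(\tau^p)$ to $\sum\delta_n$.

\emph{Step 2: blocks.} Let $m\le m_0$, and let $D_{m,K}(h;f)=D_m(h;\Pi_Kf)-D_m(h;\Pi_{K/2}f)$. Put $K_*=2C_0N$ in case (i) and $K_*=1/\tau$ in case (ii).

In case (i) the blocks with $K>K_*$ vanish. In case (ii) they add up to $D_m(\tau;\zeta_n)-D_m(\tau;\Pi_{K_1}\zeta_n)$ with $K_1>K_*/2$. All subtrees are then bounded in $\Sigma^s\subset L^\infty$. By (\ref{basic}) this difference is at most $C\|(1-\Pi_{K_1})\zeta_n\|\le C\tau^{s/2}$. Its contribution to $\sum\delta_n$ is $O(\tau^{s/2})$.

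For $K\le K_*$ we have $\tau K\le C$. Put $k=\max\{p+1-m,0\}$. We claim that, for $0\le h\le\tau$,
\begin{equation}\label{claim}
\tau\Big\|\sum_{n<n_1}U(-t_n)\,\p_h^kD_{m,K}(h;\zeta_n)\Big\|\le CK^{m-1+k}\ve(K).
\end{equation}
For $m=1$ this is Lemma \ref{lsm}, with $\phi(t)=t_n+c_1h$ and $\vartheta(t)=t_n$ on $[t_n,t_{n+1})$.

\emph{Step 3: proof of (\ref{claim}) for $m\ge2$.} Fix one tree and the numbers $c_i$. One leaf is marked and equals $\Delta_K\zeta_n$; the others are $\Pi_K\zeta_n$ or $\Pi_{K/2}\zeta_n$. By (\ref{dh}), the derivative $\p_h^k$ inserts $k$ factors $B$ into the tree.

For $a\in\{0,\sigma\}$ and $\rho\ge2$, define the $U$-invariant norms
\[
\|f\|_{a,\rho}=\|f\|_a+K^{(a-\rho)/2}\|f\|_\rho,
\]
and put $\lambda=K^{(3/2-\sigma)/2}$. By interpolation these norms increase with $\rho$, up to constants, and $\|Bf\|_{a,\rho}\le CK\|f\|_{a,\rho+2}$. By (\ref{star}),
\begin{equation}\label{lam}
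\|f\|_*\le C\lambda\|f\|_{\sigma,\rho},\qquad \|f\|_*\le C\lambda K^{\sigma/2}\|f\|_{0,\rho}.
\end{equation}
Combining (\ref{lam}) with (\ref{basic}) and (\ref{tame}), we obtain
\begin{equation}\label{node}
\|F_N(f_1,f_2,f_3)\|_{a,\rho}\le C\lambda^2\|f_j\|_{a,\rho}\prod_{i\ne j}\|f_i\|_{\sigma,\rho},\qquad a\in\{0,\sigma\},\quad j=1,2,3 .
\end{equation}
Start at the leaves with $\rho=2k+2$. Use $a=0$ along the path from the marked leaf to the root, and $a=\sigma$ elsewhere. The marked leaf has norm $O(K^{-s/2})$ and the others have norm $O(1)$. Each node costs $\lambda^2$, and each factor $B$ costs $K$.

At least one node has three leaves as its inputs, and there we improve (\ref{lam}). If this node is $F_N^{c_ih}$, the inputs of $F_N$ are $U(t_n+c_ih)V(t_n)$, where $V$ is a path of the form $B^l\Pi_KZ$, $B^l\Pi_{K/2}Z$ or $B^l\Delta_KZ$. These paths take values in $E_K$. They satisfy $[V]_\sigma\le CK^l$ for an unmarked leaf, and $[V]_\sigma\le CK^{l+(\sigma-s)/2}$ for the marked leaf. By (\ref{path}), the $*$-norms of the inputs are therefore at most $\lambda_nK^l$ and $\lambda_nK^{l+(\sigma-s)/2}$, respectively, where $\tau\sum_n\lambda_n^2\le C$. So this node costs $\lambda_n^2$ in place of $\lambda^2$.

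The differentiated tree thus has $L^2$ norm at most $CK^{k-s/2}\lambda^{2(m-1)}\lambda_n^2$. Since $m\ge2$,
\[
K^{-s/2}\lambda^{2(m-1)}=K^{m-1}K^{-s/2-(\sigma-1/2)(m-1)}\le CK^{m-1}\ve(K).
\]
Summing over $n$ and integrating over the parameters of the tree proves (\ref{claim}).

\emph{Step 4: summation.} By (\ref{order}), Taylor's formula and (\ref{claim}), the block $(m,K)$ contributes at most $C(\tau K)^{m-1+k}\ve(K)\le C(\tau K)^p\ve(K)$. The total is at most
\[
C\tau^p\sum_{K\le K_*}K^p\ve(K).
\]
For $s>2p-1$ the sum is bounded. For $s<2p-1$ it is $O(K_*^p\ve(K_*))$, and for $s=2p-1$ it is $O(K_*^p\ve(K_*)\log K_*)$. In case (i), $\tau^pK_*^p\ve(K_*)\le C\ve(N)$. In case (ii) the total is $O(\tau^p+\tau^{(s+1)/2}|\log\tau|)$, which is $O(\tau^{\min\{p,s/2\}})$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $q_n=\int_{t_n}^{t_{n+1}}\|U(\phi)\widehat Y\|_*^2\,dt$. We first show that $\sum_nq_n\le C$. In case (ii) this is immediate, since $\|\widehat Y\|_s\le C$ for small $\tau$.

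In case (i) put $\eta=\tau N^{3/2-\sigma}$, which tends to zero. By (\ref{tri}), $\|\widehat Y\|_\sigma\le C$, and so $q_n\le C\eta$ by (\ref{star}). By (\ref{tame}), $\|\widehat Y(t)-Z(t_n)\|_\sigma\le Cq_n$ on $[t_n,t_{n+1})$. Using (\ref{star}) again, we find
\[
q_n\le2q_n^0+C\eta q_n^2\le2q_n^0+C\eta^2q_n,\qquad q_n^0=\int_{t_n}^{t_{n+1}}\|U(\phi)Z(t_n)\|_*^2\,dt .
\]
Thus $q_n\le4q_n^0$ for small $\tau$, and $\sum_nq_n^0\le C$ by (\ref{path}) and Lemma \ref{lspace}.

Next,
\[
Y(t)-\widehat Y(t)=\psi^0-P_N\psi_0+\sum_{t_{n+1}\le t}\delta_n-i\beta\int_0^tb\,\big(F_N^{\phi}(Y)-F_N^{\phi}(\widehat Y)\big)\,dt' .
\]
By (\ref{basic}), the integrand has norm at most
\[
C\big(\|U(\phi)Y\|_*^2+\|U(\phi)\widehat Y\|_*^2\big)\|Y-\widehat Y\| .
\]
Let $\mathcal R$ be the right side of the estimate to be proved, and let $\rho\in(s_0,s]$. As long as $[Y]_{\rho,[0,t_n]}\le R$, Lemma \ref{ltime}, (\ref{path}) and Gronwall's inequality give
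\begin{equation}\label{final}
\|Y(t_n)-Z(t_n)\|\le C_R\big(\|\psi^0-P_N\psi_0\|+\mathcal R\big).
\end{equation}
In (\ref{scheme}) the first term vanishes, and we take $\rho=s$. By (\ref{final}) and Lemma \ref{lspace}, the hypothesis of Lemma \ref{lcont} holds. Hence (\ref{final}) is valid on $[0,T]$ with a fixed constant. Finally,
\[
U(-t_n)\big(\psi(t_n)-\widetilde\psi^n\big)=\big(\Psi(t_n)-Z(t_n)-Q_N\psi_0\big)+\big(Z(t_n)-Y(t_n)\big),
\]
and Lemma \ref{lspace} and (\ref{final}) complete the proof. \hfill$\Box$

\section{Extension to nodal initial data and Cartesian grids}\label{sext}
\setcounter{equation}{0}

The proof allows other starting values. Suppose $\psi^0\in X_N$ and $\|\psi^0-P_N\psi_0\|\le CN^{-\rho/2}$ for some $\rho\in(s_0,s]$. Then $\|\psi^0\|_\rho\le C$. By Lemma \ref{lcont} and (\ref{final}), Theorem \ref{main} holds with the additional term $C\|\psi^0-P_N\psi_0\|$.

In particular, point values of $\psi_0$ suffice for the optimal rate, if those at the outer nodes are set to zero.

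\begin{lemma}
If $s\ge2$ and $\psi^0=I_N({\bf 1}_\Omega\psi_0)$, then $\|\psi^0-P_N\psi_0\|\le CN^{-s/2}$.
\end{lemma}
\begin{proof}
By (\ref{pars}), the left side is at most $\|{\bf 1}_\Omega Q_N\psi_0\|_\mu+\|{\bf 1}_{\Omega^c}P_N\psi_0\|_\mu$. The first term is $O(N^{-s/2})$ by (\ref{samp}). For the second, fix an integer $k>s/2$ and put $f_K=\Delta_KP_N\psi_0$. If $K\le c_0N/2$, then $|\bx|^{2k}f_K\in E_{c_0N}$, so
\[
\|{\bf 1}_{\Omega^c}f_K\|_\mu\le(\delta^2N)^{-k}\big\||\bx|^{2k}f_K\big\|\le C(K/N)^k\|f_K\| .
\]
For larger $K$ the same bound follows from $\|f_K\|_\mu=\|f_K\|$. Sum over $K\le2C_0N$.
\end{proof}

The grid entered the proof of Theorem \ref{main} only through (\ref{pars}), (\ref{incl}), the bound on $\mu(\R^3)$, and the invariance of $X_N$ under $B$. These facts also hold, with no symmetry assumption, for tensor products of scaled Hermite functions on the 3-D Hermite-Gauss grid. Thus Theorem \ref{main} and Corollary \ref{cor} hold for the 3-D Hermite method, with arbitrary data in $\Sigma^s$ and three arbitrary trap frequencies.

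\section{Sharpness of the spatial rate}\label{sex}
\setcounter{equation}{0}

No choice of the component in $X_N$ can improve the term $\ve(N)$ in Theorem \ref{main}.

\begin{theorem}\label{sharp}
Let $\beta\ne0$, $s>1/2$, $s\ne1$ and $T=1$. There are $c,R_0>0$ such that, for each large $N$, some solution satisfying (\ref{A}) has
\[
\max_{0\le t\le1}\ \min_{v\in X_N}\|\psi(t)-v-U(t)Q_N\psi_0\|\ge c\,\ve(N).
\]
\end{theorem}
\begin{proof}
The minimum equals $\|Q_N(\Psi(t)-\psi_0)\|$. Take $\psi_0=\eta f$, with $f$ symmetric, $\|f\|_s\le C$ and $\eta$ small. By Remark \ref{rlwp}, the solution exists on $[0,1]$ and $[\Psi-\psi_0]_s\le C\eta^3$.

Expand $Q_N(F^t(\Psi)-F^t(\psi_0))$ by trilinearity and then into blocks. The blocks with $AK\le c_0N$ contribute $O(\eta^5e^{-cN})$ by (\ref{loc}) and (\ref{incl}). Lemma \ref{lsm} applies to the others. Hence
\[
Q_N(\Psi(t)-\psi_0)=-i\beta\eta^3Q_N\int_0^tF^{t'}(f)\,dt'+O(\eta^5\ve(N)).
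\]
With $\eta$ small and fixed, it suffices to find $f$ and $t\le1$ such that
\begin{equation}\label{goal}
\Big\|Q_N\int_0^tF^{t'}(f)\,dt'\Big\|\ge c\,\ve(N).
\end{equation}

{\bf Example 1} ($s>1$: one fast mode crossing the condensate). Put $e_0=L_0h_0$, $e_1=L_0h_{N+1}$, $\alpha=N^{-s/2}$ and $f=e_0+\alpha e_1$. The two eigenvalues differ by $\omega=\gamma_z(N+1)$, and
\[
(F^t(f),e_1)=\int|e_0+\alpha e^{-i\omega t}e_1|^2\,(e^{i\omega t}e_0+\alpha e_1)\,e_1\,d\bx .
\]
Choose $t\in[1/2,1]$ to be a multiple of $2\pi/\omega$. All oscillating terms integrate to zero, so
\[
\int_0^t(F^{t'}(f),e_1)\,dt'=t\int\big(2\alpha e_0^2e_1^2+\alpha^3e_1^4\big)\,d\bx .
\]
Since $\int h_0^2h_l^2\,dz=\sqrt{\gamma_z/2\pi}\;4^{-l}\binom{2l}{l}\ge cl^{-1/2}$, this is at least $cN^{-(s+1)/2}$. As $e_1$ is orthogonal to $X_N$, (\ref{goal}) follows.

{\bf Example 2} ($1/2<s<1$: a concentrated bump). Put $f=\lambda^{3/4-s/2}e^{-\lambda|\bx|^2}$ with $\lambda=C_2N$. Then $\|f\|_\rho\le C\lambda^{(\rho-s)/2}$ for $0\le\rho\le2$, and $\|f^3\|=c\lambda^{3(1-s)/2}$. The dual form of (\ref{agmon}) gives
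\[
\|P_Nf^3\|\le CN^{3/4}\|f^3\|_{L^1}\le C(N/\lambda)^{3/4}\|f^3\|\le\tfrac12\|f^3\|
\]
for a large fixed $C_2$. By (\ref{star}), $\|U(t)f\|_*\le C\lambda^{3/4-s/2}$. Hence (\ref{dh}), (\ref{basic}) and (\ref{tame}) give $\|\p_tF^t(f)\|\le C\lambda\|f^3\|$. For $t=c_1/\lambda$, with $c_1$ small and fixed, the left side of (\ref{goal}) is at least $t\|f^3\|/4\ge cN^{-(3s-1)/2}$.
\end{proof}

\section{Concluding remarks}\label{sc}
\setcounter{equation}{0}

We analyzed time-splitting Laguerre-Hermite pseudospectral methods of any order for the 3-D GPE, at every subcritical regularity. Compared with the bounds in \cite{Ga,Th,SW,HKT}, the results have two advantages: (i) they cover rough solutions, including all solutions of finite energy, and give the best approximation rate in spite of aliasing; (ii) they identify the leading spatial error, whose removal gains $\min\{1,2s-1\}$ derivatives, up to a logarithm at $s=1$. For finite-energy data and the fourth-order splitting of \cite{BS}, the error drops from $O(N^{-1/2})$ to $O(N^{-1}\log N)$, with the same time loop and exact conservation of mass.

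The study is analytical and reports no computations. We do not claim that the temporal terms or the logarithms are optimal. The critical case $s=1/2$, the removal of the condition $\tau N\le\kappa$ for $s\le3/2$, and driven multi-component condensates are not treated here.

\end{document}
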